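\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\bO}{\overline\Omega}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[A criterion for global $C^{1,\alpha}$ regularity]{A criterion for global $C^{1,\alpha}$ regularity of Monge-Amp\`ere equations on convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give necessary and sufficient conditions, in every dimension, for the solution of the Dirichlet problem for $\det D^2u=\mu$ with $\mu$ doubling, together with the convex envelope of its boundary data, to be $C^{1,\alpha}$ up to the boundary. For planar $C^{k,\beta}$ data of finite type $k$ and bounded density, the conditions reduce to a sign condition on Taylor coefficients, and we obtain the optimal boundary exponent $\beta/k$. On an arbitrary bounded convex domain, the solution has a globally H\"older gradient if and only if some subsolution and some supersolution with the same boundary values do.
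\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the Dirichlet problem
\begin{equation}\label{DP}
\det D^2u=\mu\ \ \text{in }\Omega,\qquad u=\varphi\ \ \text{on }\p\Omega,
\end{equation}
on a bounded convex domain $\Omega\subset\R^n$, $n\ge2$. Throughout, $\mu$ is a finite Borel measure and $\varphi$ is the trace of a convex function in $C(\bO)$, so that \eqref{DP} has exactly one convex Alexandrov solution $u\in C(\bO)$ \cite{Ha}. We write $\mu=f\,dx$ when $\mu$ has a density. The solution for $\mu=0$, which is the convex envelope of $\varphi$, is denoted by $U$.

The measure $\mu$ is \emph{doubling} if
\begin{equation}\label{dc}
\mu(D)\le C_b\,\mu(\tfrac12D)\quad\text{for all open convex }D\subset\Omega,
\end{equation}
where the homothety is taken about the centre of mass of $D$. Under \eqref{dc}, Caffarelli \cite{C91} proved that strictly convex solutions are locally $C^{1,\alpha_0}$, with $\alpha_0=\alpha_0(n,C_b)$. We reserve $\alpha_0$ for this interior exponent (see Lemma \ref{caff}). It can be small \cite{W}, but any $\alpha_0<1$ is admissible if $f$ is positive and continuous on $\bO$, or if $f\equiv0$.

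For $f$ between two positive constants, Savin and Zhang \cite{SZ} obtained H\"older gradient estimates up to the boundary on uniformly convex domains with $C^{2,\beta}$ data, and on flat boundaries with quadratically separating data. Caffarelli, Tang and Wang \cite{CTW} extended the first result to bounded doubling densities. Convex envelopes on uniformly convex domains are treated in \cite{CNS,DF,CTW}. On other convex domains, H\"older and finite slope estimates for zero boundary values can be found in \cite{CJ,JW,N}, and regularity on polytopes in \cite{LS,HS}.

The closest work to ours is that of Han, Liu and Zhou \cite{HLZ}. They consider a planar domain whose boundary near a point of zero curvature is a graph $x_2=\rho(x_1)\approx x_1^k$. They prove that $u\in C^{1,\alpha}(\bO)$ for some $\alpha<\beta/k$, provided that $\p\Omega,\varphi\in C^{k,\beta}$, that $f$ is doubling and bounded near $\p\Omega$, and that
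\begin{equation}\label{P1}
\varphi^{(i)}(0)=0\quad\text{for }2\le i\le k-1 .
\end{equation}
(Their statement lists only even $i$. The odd orders are deduced there from the existence of a supporting plane at $0$, and they are needed.) Higher dimensions, and anisotropic degeneracy in particular, are left open in \cite{HLZ}.

Here we determine the admissible boundary data, find the best exponent, and treat all dimensions. We say that an affine function $L$ \emph{touches $\varphi$ from below at} $q\in\p\Omega$ if $L\le\varphi$ on $\p\Omega$ and $L(q)=\varphi(q)$. Two examples indicate what to expect in the plane.

\begin{example}
Let $\Omega=\{x_1^4+(x_2-1)^2<1\}$. If $\varphi=-x_1^2$ or $\varphi=x_1^3$, no affine function touches $\varphi$ from below at $0$, so $u$ is not Lipschitz (compare \cite{BL,HLZ}). On the other hand, the boundary values of the smooth solution $u=|x|^2$ also violate \eqref{P1}. Thus \eqref{P1} is not necessary.
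\end{example}

\begin{example}\label{exsharp}
We modify a barrier from \cite{SZ,CTW}. Let $k\geq2$ be even, $0<\beta\le1$, $\sigma=\beta/k$, and
\[
\Omega=\{x_1^k+(x_2-1)^2<1\},\qquad w=x_2^{1+\sigma}+\delta x_1^2x_2^{1-\sigma}.
\]
Then $\varphi=w|_{\p\Omega}\in C^{k,\beta}$. Since $x_1^2\le Cx_2^{2\sigma}$ in $\Omega$, for small $\delta>0$ we have
\[
\det D^2w=2\delta\sigma(1+\sigma)-2\delta^2(1-\sigma)(2-\sigma)x_1^2x_2^{-2\sigma}\ge\delta\sigma ,
\]
and $w$ is convex and Lipschitz. The solution $u$ with $f\equiv\delta\sigma$ lies above $w$, so it is Lipschitz. By convexity along horizontal chords, $x_2^{1+\sigma}\le u\le Cx_2^{1+\sigma}$. Hence $u\notin C^{1,\alpha}(\bO)$ for $\alpha>\beta/k$, although $f$ is constant.
\end{example}

\begin{definition}
Let $n=2$ and $z\in\p\Omega$. Take Cartesian coordinates with origin $z$ and inner normal $e_2$, write $\p\Omega$ locally as $x_2=\rho(x_1)$, and regard $\varphi$ as a function of $x_1$. The \emph{type} $m(z)$ of the data at $z$ is the least integer $m\ge2$ with $(\rho^{(m)}(0),\varphi^{(m)}(0))\ne(0,0)$. If there is none, $m(z)=\infty$.
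\end{definition}

If the curvature vanishes to order at most $k-2$, then $m(z)\le k$ for every $\varphi$. Finite type also allows $\p\Omega$ to contain segments. We replace \eqref{P1} by the following condition.
\begin{itemize}
\item[$(\mathcal P)$] At each $z\in\p\Omega$, with $m=m(z)$, either $\rho^{(m)}(0)\ne0$, or $m$ is even and $\varphi^{(m)}(0)>0$.
\end{itemize}
We say that $u$ is \emph{$C^{1,\alpha}$ at the boundary} if there are a constant $C$ and affine functions $\ell_q$ with
\begin{equation}\label{pw}
0\le u(x)-\ell_q(x)\le C|x-q|^{1+\alpha}\quad\text{for all }q\in\p\Omega,\ x\in\bO .
\end{equation}

\begin{theorem}\label{T1}
Let $n=2$, let $k\ge2$ be an integer, and let $\beta\in(0,1]$. Assume that $\p\Omega,\varphi\in C^{k,\beta}$, that $m(z)\le k$ on $\p\Omega$, and that $f$ is doubling and bounded near $\p\Omega$. The following are equivalent:
\begin{itemize}
\item[$(i)$] $(\mathcal P)$ holds;
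\item[$(ii)$] $u$ is Lipschitz in $\bO$;
\item[$(iii)$] $u\in C^{1,\alpha}(\bO)$ with $\alpha=\min\{\beta/k,\alpha_0\}$.
\end{itemize}
Moreover, $(\mathcal P)$ implies that $u$ is $C^{1,\beta/k}$ at the boundary even if $f$ is not doubling.
\end{theorem}

By Example \ref{exsharp} the exponent $\beta/k$ is optimal. For smooth data and nondegenerate $f$, finite type is itself necessary.

\begin{corollary}\label{C1}
Let $n=2$ and $\p\Omega,\varphi\in C^\infty$, and let $f$ lie between two positive constants. Then $u\in C^{1,\alpha}(\bO)$ for some $\alpha>0$ if and only if $m(z)<\infty$ on $\p\Omega$ and $(\mathcal P)$ holds.
\end{corollary}

In higher dimensions neither a Lipschitz bound nor the analogue of \eqref{P1} is sufficient.

\begin{example}\label{ex3}
In $\R^3$ let
\[
\Omega=\{x_2^2+(x_1^2+x_2^2)^2+x_3^2<x_3\},\qquad\varphi=-x_1^2x_2^2 .
\]
The Gauss curvature vanishes only at $0$ and $e_3$. The boundary is of type $4$ at these points, and the derivatives of $\varphi$ of order at most $3$ vanish there. Nevertheless, for every small constant $f\ge0$, the solution is Lipschitz but not in $C^1(\bO)$. This is verified in Section \ref{S6}.
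\end{example}

To state the general criterion, fix a ball $B_{r_0}(x_0)\subset\Omega$ with $r_0\le1$. For $q\in\p\Omega$ put $d_q(x)=(x-q)\cdot\nu_q$, where $\nu_q$ is the inner unit normal of a supporting hyperplane at $q$. For $\sigma,\eps>0$ we consider the following conditions, in which $K$ is independent of $q$ and $t$.
\begin{itemize}
\item[$(\mathcal B_\sigma)$] For each $q\in\p\Omega$ there is an affine function $L_q$ touching $\varphi$ from below at $q$, with $|DL_q|\le K$ and
\[
\min\Big\{\frac{\varphi(z)-L_q(z)}{d_q(z)}:\ z\in\p\Omega,\ d_q(z)\ge t\Big\}\le Kt^\sigma\quad\text{for }0<t\le r_0 .
\]
\item[$(\mathcal M_\eps)$] The sets $S_t(q)=\{x\in\Omega: U(x)-L_q(x)+d_q(x)<t\}$ satisfy
\[
\mu(S_t(q))\,|S_t(q)|\le Kt^{n(1+\eps)}\quad\text{for }t>0 .
\]
\end{itemize}
For $C^1$ data, $L_q$ is necessarily the largest affine function on $\Omega$ touching $\varphi$ from below at $q$. Both conditions involve only the data. The set $S_t(q)$ lies in the cap $\{d_q<t\}$, and is much smaller when $\varphi$ supplies convexity that $\p\Omega$ lacks.

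\begin{theorem}\label{T2}
Let $n\ge2$, let $\p\Omega,\varphi\in C^{1,\gamma}$ with $\gamma\in(0,1]$, and let $\mu$ be doubling. The following are equivalent:
\begin{itemize}
\item[$(i)$] $u$ and $U$ belong to $C^{1,\alpha}(\bO)$ for some $\alpha>0$;
\item[$(ii)$] $(\mathcal B_\sigma)$ and $(\mathcal M_\eps)$ hold for some $\sigma,\eps>0$;
\item[$(iii)$] for every doubling measure $\mu'$ bounded by a multiple of $\mu$, the solution with data $(\mu',\varphi)$ belongs to $C^{1,\alpha}(\bO)$ for some $\alpha>0$.
\end{itemize}
Under $(ii)$, $u\in C^{1,\alpha}(\bO)$ with $\alpha=\min\{\alpha_0,\frac{\gamma\kappa}{1+\gamma+\kappa}\}$, where $\kappa=\min\{\sigma,\eps\}$.
\end{theorem}

For data of finite type there is no loss in the exponent. For real $s>0$ we write $C^s=C^{j,s-j}$, where $j$ is the largest integer less than $s$.

\begin{theorem}\label{T3}
Let $n\ge2$, $k\ge2$, $0<\alpha<1$, and $\p\Omega,\varphi\in C^{k(1+\alpha)}$. Assume $(\mathcal B_\alpha)$, $(\mathcal M_\alpha)$, and
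\begin{equation}\label{ft}
S_t(q)\subset B_{Kt^{1/k}}(q)\quad\text{for all }q\in\p\Omega,\ t>0 .
\end{equation}
Then $u$ is $C^{1,\alpha}$ at the boundary. If $\mu$ is doubling, then $u\in C^{1,\min\{\alpha,\alpha_0\}}(\bO)$.
\end{theorem}

Condition \eqref{ft} holds for every $\varphi$ as above if $\Omega$ has \emph{type at most $k$}, that is, $d_q(x)\ge c|x-q|^k$ for $q,x\in\p\Omega$. No isotropy is required. Since $U\in C^{1,\alpha}(\bO)$ implies $(\mathcal B_\alpha)$ (see Section \ref{S5}), these two properties are equivalent for such domains and data. We record two explicit cases.

\begin{corollary}\label{C2}
Let $n\ge2$, let $\p\Omega,\varphi\in C^{k,\beta}$, and let $f$ be doubling and bounded near $\p\Omega$. Assume one of the following.
\begin{itemize}
\item[$(a)$] $k=2$, and $\varphi$ is the trace of a uniformly convex function in $C^{2,\beta}(\bO)$.
\item[$(b)$] $\Omega$ has type at most $k$, and at most one principal curvature vanishes at each point. Near each boundary point, in graph coordinates $x_n=\rho(x')$, we have $\varphi_{ee}=b(x',e)\rho_{ee}$ for all unit vectors $e\in\R^{n-1}$, with $b(\cdot,e)$ uniformly bounded in $C^{0,\beta}$.
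\end{itemize}
Then $u\in C^{1,\alpha}(\bO)$ with $\alpha=\min\{\frac\beta k,\frac2{nk},\alpha_0\}$.
\end{corollary}

Case $(a)$ has no curvature assumption, and it contains the uniformly convex case of \cite{CTW}. Our last theorem assumes nothing about $\p\Omega$.

\begin{theorem}\label{T4}
Let $\Omega\subset\R^n$ be any bounded convex domain and let $\mu$ be doubling. Then $u\in C^{1,\alpha}(\bO)$ for some $\alpha>0$ if and only if, for some $\gamma\in(0,1]$, there are convex functions $\underline u,\overline u\in C^{1,\gamma}(\bO)$ with
\[
\det D^2\overline u\le\mu\le\det D^2\underline u\ \ \text{in }\Omega,\qquad \underline u=\overline u=\varphi\ \ \text{on }\p\Omega .
\]
In that case $\alpha$ can be taken to depend only on $n,\gamma$ and $C_b$.
\end{theorem}

\begin{example}\label{exsq}
Let $\Omega=(-1,1)^2$ and $\varphi=|x|^2$. Taking $\underline u=|x|^2$ and $\overline u=U=1+(|x_1|+|x_2|-1)_+^2$, we find that $u\in C^{1,\alpha}(\bO)$ for every doubling $f\le4$. If $f$ is a large constant, then $u\notin C^1(\bO)$. Indeed, a tangent plane at $(1,1)$ would force $u(0)\ge-2$, while comparison in the unit disc gives $u(0)\le2-\sqrt f/2$. See \cite{LS} for the precise threshold.
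\end{example}

\begin{remark}
The conditions in Theorem \ref{T2}$(ii)$ are invariant under multiplication of $\mu$ by a constant, so Example \ref{exsq} shows that the theorem does not extend to domains with corners. Nor can $U$ be omitted from $(i)$. For the $C^2$ datum $\varphi=x_n/|\log x_n|$ of \cite{SZ} on a small ball $B_r(re_n)$, the envelope $U=x_n/|\log x_n|$ is not $C^{1,\alpha}$, although $\varphi$ has a uniformly convex $C^2$ extension. We do not claim that the exponents in Theorems \ref{T2} and \ref{T4} are optimal, and we do not treat the endpoint $\alpha=1$.
\end{remark}

\begin{remark}
The boundary estimates in \cite{SZ,HLZ} rest on explicit barriers. We use instead Alexandrov's estimate and a De Giorgi--Stampacchia iteration, in the spirit of \cite{K}. This produces, at each height above a boundary point, one point where $u$ is close to its support. The idea of combining such a point with the boundary values by convexity appears in \cite{SZ}, and it entails a loss in the exponent. We remove the loss by an absorption argument involving all boundary points at once (Lemma \ref{sharp}). The passage to the interior uses maximal sections and contact sets as in \cite{SZ,CTW,HLZ}, and the classical device of sliding along a segment. It is arranged here so that neither the exponent nor the regularity of $\p\Omega$ is involved in any loss.
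\end{remark}

Section \ref{S2} recalls the known results that we use. Sections \ref{S3} and \ref{S4} contain the boundary and the global estimates. Theorems \ref{T2}--\ref{T4} are proved in Section \ref{S5}. Section \ref{S6} contains the proofs of Theorem \ref{T1} and the corollaries, and the verification of Example \ref{ex3}.

\section{Preliminaries}\label{S2}

Constants $c,C>0$ may depend on $n$, $\Omega$, $\mu(\Omega)$, $\varphi$, and the constants in the hypotheses, but never on the points or scales under consideration. Note that $d_q\ge\dist(\cdot,\p\Omega)$ in $\bO$, and that $\max_{\p\Omega}d_q\ge2r_0$. The envelope $U$ is the largest convex function lying below $\varphi$ on $\p\Omega$, and
\begin{equation}\label{env}
U(x)=\min\Big\{\sum a_i\varphi(z_i):\ x=\sum a_iz_i,\ z_i\in\p\Omega,\ a_i\ge0,\ \sum a_i=1\Big\}.
\end{equation}

\begin{lemma}\label{alex}
Let $D\subset\Omega$ be open and convex, and let $w\in C(\overline D)$ be convex with $w\le u$ on $\p D$. Then $w-u\le C_n(\mu(D)|D|)^{1/n}$ in $D$. Moreover, $0\le U-u\le C\dist(\cdot,\p\Omega)^{1/n}$ in $\Omega$.
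\end{lemma}

\begin{proof}
Let $\zeta$ solve $\det D^2\zeta=\mu$ in $D$ with zero boundary values. Since $\det D^2(w+\zeta)\ge\mu$, the comparison principle gives $u\ge w+\zeta$. Alexandrov's estimate \cite{F} reads
\[
|\zeta|^n\le C_n(\diam D)^{n-1}\dist(\cdot,\p D)\,\mu(D).
\]
After an affine normalisation of $D$ it gives $|\zeta|^n\le C_n|D|\mu(D)$. For the last claim take $D=\Omega$ and $w=U$.
\end{proof}

The next lemma is Stampacchia's form of the De Giorgi iteration \cite{St}.

\begin{lemma}\label{iter}
Let $g\ge0$ be nonincreasing on $[s_0,s_1]$, and suppose that $g(s+\delta)\le K(g(s)/\delta)^{1+\eps}$ whenever $s_0\le s<s+\delta\le s_1$. There is $C=C(K,\eps)$ such that $g(s_1)=0$ if $s_1-s_0\ge Cg(s_0)^{\eps/(1+\eps)}$.
\end{lemma}

\begin{proof}
For large $C$, induction gives $g\big(s_1-2^{-j}(s_1-s_0)\big)\le2^{-j(1+\eps)/\eps}g(s_0)$ for all $j\ge0$.
\end{proof}

We use Caffarelli's interior theory \cite{C90a,C91} in the following form; see also \cite[Section 2]{HLZ}.

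\begin{lemma}\label{caff}
Let $\mu$ be doubling, let $\ell$ be a support of $u$ at $y\in\Omega$, and put $v=u-\ell$ and $h=\min_{\p\Omega}v$. There are $c_0,C_0>0$ and $\alpha_0\in(0,1)$, depending only on $n$ and $C_b$, such that:
\begin{itemize}
\item[$(i)$] if $h=0$, all extreme points of $\{v=0\}$ lie on $\p\Omega$;
\item[$(ii)$] if $h>0$ and $S=\{v\le h\}$, then for $x\in S$ and $0\le s\le1$,
\[
y-c_0(x-y)\in S,\qquad v(y+s(x-y))\le C_0s^{1+\alpha_0}h .
\]
\end{itemize}
\end{lemma}

If $f\in C(\bO)$ is positive, then $(ii)$ holds for any $\alpha_0<1$, with $C_0$ depending also on $\alpha_0$, $f$ and $\Omega$. This follows from the $W^{2,p}$ estimates of \cite{C90b}, because the densities on the normalised sections have a common modulus of continuity. If $\mu=0$, case $(ii)$ does not occur.

\section{Boundary $C^{1,\alpha}$ estimates}\label{S3}

The doubling condition is not used in this section. We begin with the gradient estimate.

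\begin{lemma}\label{lip}
Assume $(\mathcal B_\sigma)$ and $(\mathcal M_\eps)$. Then $u$ and $U$ are Lipschitz, and $0\le U-u\le Cd_q$ in $\bO$ for all $q\in\p\Omega$.
\end{lemma}

\begin{proof}
Fix $q$. For a large constant $A$ and $0\le s\le1$, set
\[
w_s=L_q+(1-s)(U-L_q)-(A+s)d_q,\qquad g(s)=\max_{\bO}(w_s-u)\ge0 .
\]
The function $w_s$ is convex, and $w_s\le U$. Since
\[
w_{s+\delta}-u\le g(s)-\delta(U-L_q+d_q),
\]
we have $w_{s+\delta}\le u$ on $\p\Omega$ and outside $S_t(q)$, where $t=g(s)/\delta$. Lemma \ref{alex} in $S_t(q)$ and $(\mathcal M_\eps)$ give $g(s+\delta)\le C(g(s)/\delta)^{1+\eps}$, with $C$ independent of $A$. Also $g(0)\le\sup_{r>0}(Cr^{1/n}-Ar)$, which tends to $0$ as $A\to\infty$. By Lemma \ref{iter}, $g(1)=0$ for some $A$ independent of $q$. Thus $u\ge\tilde L_q:=L_q-(A+1)d_q$, with equality at $q$.

Let $\ell$ be a nonconstant support of $u$ at $y\in\Omega$, and let the ray from $y$ in the direction $D\ell$ meet $\p\Omega$ at $q$. Then
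\[
|D\ell||q-y|\le u(q)-u(y)\le\tilde L_q(q)-\tilde L_q(y)\le C|q-y| .
\]
So $u$ is Lipschitz, and so is $U$ by the same argument. Hence $U-u\le C\dist(\cdot,\p\Omega)\le Cd_q$.
\end{proof}

\subsection{One point at each height}

\begin{lemma}\label{good}
Let $L$ touch $\varphi$ from below at $q$. Assume that
\begin{itemize}
\item[$(a)$] the sets $E_t=\{x\in\Omega:u<L,\ d_q<t\}$ satisfy $\mu(E_t)|E_t|\le Kt^{n(1+\eps)}$ for all $t>0$;
\item[$(b)$] for each $t\in(0,r_0]$ there is $y\in\bO$ with $d_q(y)=t$ and $(u-L)(y)\le Kt^{1+\sigma}$.
\end{itemize}
Then there is a least $\lambda\ge0$ such that $\ell_q:=L-\lambda d_q\le u$, and $\lambda\le C$. Moreover, with $\kappa=\min\{\sigma,\eps\}$,
\begin{equation}\label{G}
\text{for each $t\in(0,r_0]$ there is $y\in\bO$ with }\ d_q(y)=t,\quad(u-\ell_q)(y)\le Ct^{1+\kappa}.
\end{equation}
\end{lemma}

\begin{proof}
For $s\ge0$ let $g(s)=\max_{\bO}(L-sd_q-u)\ge0$ and $D_s=\{x\in\Omega:u<L-sd_q\}$. The set $D_s$ is convex, and $u\ge L-sd_q$ on $\p D_s$. If $D_s\subset\{d_q<t\}$, then $D_s\subset E_t$, and Lemma \ref{alex} gives $g(s)\le Ct^{1+\eps}$. Since $D_{s+\delta}\subset\{d_q<g(s)/\delta\}$, it follows that $g(s+\delta)\le C(g(s)/\delta)^{1+\eps}$. By Lemma \ref{iter}, $g$ has a least zero $\lambda$, and
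\begin{equation}\label{slope}
\lambda\le s+C_1t^\eps\quad\text{whenever }s\ge0\text{ and }D_s\subset\{d_q<t\}.
\end{equation}
Taking $s=0$ and $t=\diam\Omega$ bounds $\lambda$.

Fix $t\le r_0$. If $\lambda\le2C_1t^\eps$, the point in $(b)$ satisfies \eqref{G}. Otherwise take $s=\lambda-2C_1t^\eps$. By \eqref{slope} there is $z\in D_s$ with $d_q(z)\ge t$, and then $(u-\ell_q)(z)<2C_1t^\eps d_q(z)$. As $u-\ell_q$ is convex and vanishes at $q$, the point of $[q,z]$ at height $t$ satisfies \eqref{G}.
\end{proof}

\subsection{Pointwise estimates}
The point $y$ in \eqref{G} may be far from the normal line at $q$. To reach other points we use the following observation. If $x,y\in\bO$ and $d_q(x)<d_q(y)$, then
\begin{equation}\label{ray}
x=\vartheta y+(1-\vartheta)z\quad\text{for some }z\in\p\Omega\text{ and }0\le\vartheta\le d_q(x)/d_q(y).
\end{equation}
Indeed, the point $(x-\vartheta y)/(1-\vartheta)$ lies in $\bO$ for $\vartheta=0$, and on the hyperplane $\{d_q=0\}$ for $\vartheta=d_q(x)/d_q(y)$.

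\begin{lemma}\label{rough}
Let $\ell_q\le u$ satisfy \eqref{G}, and suppose that $\varphi(z)-\ell_q(z)\le K|z-q|^{1+\gamma}$ on $\p\Omega$. Then $u(x)-\ell_q(x)\le C|x-q|^{1+\alpha}$ in $\bO$, where $\alpha=\frac{\gamma\kappa}{1+\gamma+\kappa}$.
\end{lemma}

\begin{proof}
Put $v=u-\ell_q$ and $r=|x-q|$. Since $v\le\max_{\p\Omega}v\le C$, we may assume that $r$ is small. Then $t=r^{\gamma/(1+\gamma+\kappa)}$ satisfies $2r\le t\le r_0$. Take $y$ from \eqref{G}, and $z,\vartheta$ from \eqref{ray}. We have $\vartheta\le r/t$ and $|z-q|\le2(r+\vartheta\diam\Omega)\le Cr/t$. Therefore
\[
v(x)\le\vartheta v(y)+v(z)\le Crt^\kappa+C(r/t)^{1+\gamma}\le Cr^{1+\alpha}.\qedhere
\]
\end{proof}

\begin{lemma}\label{sharp}
Let $0<\alpha<1$, $k\ge2$, and $\p\Omega,\varphi\in C^{k(1+\alpha)}$. Suppose that for every $q\in\p\Omega$ there is an affine function $\ell_q\le u$ with $\ell_q(q)=u(q)$ and $|D\ell_q|\le K$, and that for each $t\in(0,r_0]$ there is $y\in\bO$ with
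\begin{equation}\label{G2}
d_q(y)=t,\qquad(u-\ell_q)(y)\le Kt^{1+\alpha},\qquad|y-q|\le Kt^{1/k}.
\end{equation}
Then \eqref{pw} holds.
\end{lemma}

\begin{proof}
For $s>0$ define the finite quantity
\[
N=N(s)=\sup\big\{r^{-1-\alpha}(u-\ell_q)(x):\ q\in\p\Omega,\ x\in\bO,\ r\ge\max\{s,|x-q|\}\big\}.
\]
We shall bound $N$ independently of $s$. Fix $q,x,r$ as in the supremum, let $\theta\in(0,\frac14]$ be a constant to be chosen, and put $v=u-\ell_q$ and $t=r/\theta$. Constants depend on $\theta$ only when written $C_\theta$. If $t$ exceeds a small constant $t_0$, then $v(x)\le C\le C_\theta r^{1+\alpha}$. So let $t\le t_0$, and take $y$ from \eqref{G2}.

Choose coordinates with $q=0$ and $\nu_q=e_n$, so that $\p\Omega$ is a graph $x_n=\rho(x')$ in a neighbourhood of fixed size. For small $t_0$, all the points below lie in this neighbourhood. The function $\psi(x')=v(x',\rho(x'))$ is nonnegative and bounded in $C^{k(1+\alpha)}$, and $\psi(0)=0$, $D\psi(0)=0$.

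\emph{Step 1.} We claim that
\begin{equation}\label{st1}
0\le\psi(\tau y')\le(2K+4N)t^{1+\alpha}\quad\text{for }0\le\tau\le1 .
\end{equation}
Let $p=(\tau y',\rho(\tau y'))$. Then $\tau y=p+\eta e_n$ with $0\le\eta\le t$, and $p+2\eta e_n\in\bO$. The affine function $H=\ell_p-\ell_q$ satisfies $v-H=u-\ell_p\ge0$. By convexity, $H(\tau y)\le v(\tau y)\le Kt^{1+\alpha}$. By $v\ge0$ and the definition of $N$, applied at $p$, we have $H(p+2\eta e_n)\ge-N(2t)^{1+\alpha}$. Since
\[
\psi(\tau y')=H(p)=2H(\tau y)-H(p+2\eta e_n),
\]
the claim follows.

\emph{Step 2.} Let $P(\tau)$ be the Taylor polynomial of $\tau\mapsto\psi(\tau y')$ at $0$, of the largest degree less than $k(1+\alpha)$. For $|\tau|\le1$,
\[
|\psi(\tau y')-P(\tau)|\le C|y'|^{k(1+\alpha)}\le Ct^{1+\alpha}.
\]
By \eqref{st1}, $|P|\le C(N+1)t^{1+\alpha}$ on $[0,1]$, so its coefficients obey a bound of the same form. Since $P(0)=P'(0)=0$, we obtain an estimate valid also for negative $\tau$:
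\begin{equation}\label{st2}
\psi(\tau y')\le C(N\tau^2+1)t^{1+\alpha}\quad\text{for }|\tau|\le1 .
\end{equation}

\emph{Step 3.} Take $z,\vartheta$ from \eqref{ray}. Then $\vartheta\le\theta$, and $z'=-\tau y'+\xi$ with $0\le\tau\le2\theta$ and $|\xi|\le2r$. As $\psi\geq0$ has bounded second derivatives,
\[
\psi(z')\le\psi(-\tau y'+\xi)+\psi(-\tau y'-\xi)\le2\psi(-\tau y')+Cr^2 .
\]
By convexity and \eqref{st2},
\[
v(x)\le v(y)+\psi(z')\le C(N\theta^2+1)t^{1+\alpha}\le(C\theta^{1-\alpha}N+C_\theta)r^{1+\alpha}.
\]
Hence $N\le C\theta^{1-\alpha}N+C_\theta$. Choose $\theta$ with $C\theta^{1-\alpha}\le\frac12$, and let $s\to0$.
\end{proof}

\section{Global $C^{1,\alpha}$ estimate}\label{S4}

\begin{lemma}\label{global}
Let $\Omega$ be any bounded convex domain, let $\mu$ be doubling, and let $0<\alpha\le\alpha_0$. If \eqref{pw} holds with constant $K$, then $u\in C^{1,\alpha}(\bO)$ and $[Du]_{C^{0,\alpha}(\bO)}\le CK$.
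\end{lemma}

\begin{proof}
Let $\ell$ be a support of $u$ at $y\in\Omega$. Put $v=u-\ell$, $h=\min_{\p\Omega}v$ and $\delta=\dist(y,\p\Omega)$. We first prove that
\begin{equation}\label{goal}
v(x)\le CK|x-y|^{1+\alpha}\quad\text{for }x\in\bO .
\end{equation}

\emph{Step 1.} Let $\tilde y\in\Omega$, let $r=\dist(\tilde y,\p\Omega)$, and let $q$ be a boundary point nearest to $\tilde y$. The affine function $H=\ell_q-\ell$ satisfies $0\le v-H\le K|x-q|^{1+\alpha}$. Hence $H(\tilde y)\le v(\tilde y)$, and $H\ge-4Kr^{1+\alpha}$ in $B_r(\tilde y)$. It follows that $r|DH|\le v(\tilde y)+4Kr^{1+\alpha}$, and so
\begin{equation}\label{near}
v(x)\le\Big(1+\frac{|x-\tilde y|}r\Big)v(\tilde y)+CK(r+|x-\tilde y|)^{1+\alpha}\quad\text{for }x\in\bO .
\end{equation}
For $\tilde y=y$ this gives
\begin{equation}\label{far}
v(x)\le CK(\delta+|x-y|)^{1+\alpha},\qquad h\le CK\delta^{1+\alpha}.
\end{equation}

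\emph{Step 2.} There are $p\in\p\Omega$ and $p^*\in\bO$ such that
\[
v(p),\,v(p^*)\le h,\qquad y=\tau p+(1-\tau)p^*,\qquad c\le\tau<1 .
\]
If $h>0$, let $p$ be a minimum point of $v$ on $\p\Omega$ and use Lemma \ref{caff}$(ii)$. If $h=0$, Lemma \ref{caff}$(i)$ expresses $y$ as a convex combination of at most $n+1$ boundary points where $v=0$. Let $p$ be one of largest weight, and let $p^*$ be the weighted mean of the others.

For $0<r\le\delta$ choose $\tilde y\in[y,p]$ with $\dist(\tilde y,\p\Omega)=r$. Then $v(\tilde y)\le h$, and \eqref{near} gives $v\le2h+CKr^{1+\alpha}$ in $B_r(\tilde y)$. The convex hull of this ball and $p^*$ contains $B_{cr}(y)$, so the same bound holds in $B_{cr}(y)$. Using \eqref{far} when $|x-y|\ge c\delta$, we conclude that
\begin{equation}\label{withh}
v(x)\le2h+CK|x-y|^{1+\alpha}\quad\text{for }x\in\bO .
\end{equation}

\emph{Step 3.} If $h=0$, this is \eqref{goal}. If $h>0$, put $r_1=(h/K)^{1/(1+\alpha)}$, so that $r_1\le C\delta$ by \eqref{far}. By \eqref{withh}, $v\le Ch$ in a ball $B_{cr_1}(y)\subset\Omega$. Since $v$ is convex and $v(y)=0$, we have $v\le h$ in $\overline{B_{r_2}(y)}\subset\Omega$, where $r_2=c'r_1$. For $|x-y|\ge r_2$, \eqref{goal} follows from \eqref{withh}. For $|x-y|<r_2$, Lemma \ref{caff}$(ii)$ gives
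\[
v(x)\le C_0(|x-y|/r_2)^{1+\alpha}h\le CK|x-y|^{1+\alpha}.
\]
This proves \eqref{goal}. In particular $u$ is differentiable in $\Omega$.

Finally, let $x,y\in\Omega$ and $r=|x-y|$. By \eqref{goal}, the supports of $u$ at $x$ and $y$ differ by at most $CKr^{1+\alpha}$ on $\Omega\cap B_r(y)$. This set contains a ball of radius $rr_0/\diam\Omega$. Hence $|Du(x)-Du(y)|\le CKr^\alpha$.
\end{proof}

\section{Proof of Theorems \ref{T2}--\ref{T4}}\label{S5}

We first show that a regular subsolution forces a bound of the type $(\mathcal M_\eps)$.

\begin{lemma}\label{nec}
Let $\mu$ be doubling, and let $w\in C^{1,\gamma}(\bO)$ be convex with $\mu\le\det D^2w$. Let $\ell$ be the tangent plane of $w$ at $q\in\p\Omega$, and let $S=\{x\in\Omega:w-\ell+d_q<t\}$. Then
\[
\mu(S)|S|\le Ct^{\,n+\frac{\gamma}{1+\gamma}}\quad\text{for all }t>0 .
\]
\end{lemma}

\begin{proof}
We may assume $t\le1$. Put $v=w-\ell$, and let $\bar x$ be the centre of mass of $S$. By John's lemma there is a matrix $A$ with $AB_1\subset S-\bar x\subset C_nAB_1$. Let $x\in\frac12S$. Then $x+AB_{1/2}\subset S$, where $0\le v<t$, and so
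\begin{equation}\label{polar}
|A^TDv(x)|\le2t .
\end{equation}

Since $q\in\overline S$, we can write $x=\tau q+(1-\tau)\tilde x$ with $\tilde x\in x+AB_{1/2}\subset S$ and $\tau=\tau(n)>0$. Let $e=x_0-q$ and $0<s\le1$. The point $x+\tau se=\tau(q+se)+(1-\tau)\tilde x$ lies in $\Omega$, and by convexity $0\le v(x+\tau se)\le t+Cs^{1+\gamma}$. Taylor's formula at $x$ then gives $\tau s|Dv(x)\cdot e|\le t+Cs^{1+\gamma}$. Choosing $s=t^{1/(1+\gamma)}$, we get
\[
|A^TDv(x)\cdot\xi|=|Dv(x)\cdot e|\le Ct^{\frac\gamma{1+\gamma}},\qquad\xi:=A^{-1}e .
\]
As $0<d_q<t$ on $S$, we have $|A^T\nu_q|\le t$, and hence $r_0\le\nu_q\cdot e\le t|\xi|$. Together with \eqref{polar}, this places $A^TDv(\frac12S)$ in the intersection of $\overline{B_{2t}}$ with a slab of width $Ct^{1+\gamma/(1+\gamma)}$. Therefore
\[
\mu(S)|S|\le C|\det A|\,\mu(\tfrac12S)\le C|A^TDv(\tfrac12S)|\le Ct^{\,n+\frac\gamma{1+\gamma}}.\qedhere
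\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
$(ii)\Rightarrow(iii)$. Condition $(\mathcal M_\eps)$ passes from $\mu$ to $\mu'$, so it suffices to treat $\mu$. We apply Lemma \ref{good} with $L=L_q$. By Lemma \ref{lip}, on $E_t$ we have $U-L_q<U-u\le Ct$. Thus $E_t\subset S_{Ct}(q)$, and $(a)$ follows from $(\mathcal M_\eps)$. For $(b)$, take a minimum point $z$ in $(\mathcal B_\sigma)$ and the point of $[q,z]$ at height $t$.

We obtain $\ell_q$ satisfying \eqref{G} and $|D\ell_q|\le C$. The function $\varphi-\ell_q$ is bounded in $C^{1,\gamma}(\p\Omega)$ and attains its minimum $0$ at $q$, so it is at most $C|z-q|^{1+\gamma}$. Lemmas \ref{rough} and \ref{global} give $u\in C^{1,\alpha}(\bO)$ with the stated exponent.

$(iii)\Rightarrow(i)$. Take $\mu'=\mu$ and $\mu'=0$.

$(i)\Rightarrow(ii)$. Let $L_q$ be the tangent plane of $U$ at $q$, and let $t\le r_0$. On the segment from $q$ to a maximum point of $d_q$ there is $y$ with $d_q(y)=2t$ and $|y-q|\le Ct$. Let $y=\sum a_iz_i$ realise the minimum in \eqref{env}. Then
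\[
\sum a_i(\varphi-L_q)(z_i)=(U-L_q)(y)\le Ct^{1+\alpha},\qquad\sum_{d_q(z_i)\ge t}a_id_q(z_i)\ge t .
\]
All terms are nonnegative, so some $z_i$ with $d_q(z_i)\ge t$ satisfies $(\varphi-L_q)(z_i)\le Ct^\alpha d_q(z_i)$. This is $(\mathcal B_\alpha)$.

The tangent plane of $u$ at $q$ is $\ell=L_q-\lambda d_q$ with $0\le\lambda\le C$. Since $u\le U$, we have $u-\ell+d_q\le(1+\lambda)(U-L_q+d_q)$. Lemma \ref{nec} with $w=u$ gives $(\mathcal M_\eps)$ with $n\eps=\alpha/(1+\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
As in the first part of the preceding proof, Lemma \ref{good} applies without the doubling condition and yields \eqref{G} with $\kappa=\alpha$. Since $\ell_q\le L_q$ in $\bO$, Lemma \ref{lip} shows that the point $y$ in \eqref{G} satisfies
\[
(U-L_q)(y)\le(U-u)(y)+(u-\ell_q)(y)\le Ct .
\]
So $y\in\overline{S_{Ct}(q)}$, and $|y-q|\le Ct^{1/k}$ by \eqref{ft}. Lemma \ref{sharp} gives \eqref{pw}, and Lemma \ref{global} gives the last assertion.
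\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
For necessity take $\underline u=\overline u=u$. Conversely, the comparison principle gives $\underline u\le u\le\overline u$. Let $\underline\ell$ and $L$ be the tangent planes of $\underline u$ and $\overline u$ at $q\in\p\Omega$. The affine function $L-\underline\ell$ vanishes at $q$ and is nonnegative in $\Omega$. Hence it equals $\Lambda d_q$ for a suitable choice of $\nu_q$, with $0\le\Lambda\le C$.

We apply Lemma \ref{good} to $L$. Since
\[
E_t\subset\{\underline u-\underline\ell+d_q<(1+\Lambda)t\},
\]
Lemma \ref{nec} gives $(a)$ with $n\eps=\gamma/(1+\gamma)$. Since $u-L\le\overline u-L\le C|x-q|^{1+\gamma}$, the point of $[q,x_0]$ at height $t$ gives $(b)$ with $\sigma=\gamma$. The resulting $\lambda$ is at most $\Lambda$, because $\underline\ell\le u$. Thus $\varphi-\ell_q\le\underline u-\underline\ell\le C|z-q|^{1+\gamma}$ on $\p\Omega$. Lemmas \ref{rough} and \ref{global} complete the proof.
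\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S6}

Let $\p\Omega,\varphi\in C^2$. Suppose that near $q$ the boundary is, in some Cartesian coordinates, a graph $x_n=\rho(x')$ with $|D\rho|\le1$ and $\Omega$ above it. For $x'=q'+se$, with $|e|=1$ and $s\ge0$, put
\[
\rho_q(x')=\rho(x')-\rho(q')-D\rho(q')\cdot(x'-q')=\int_0^s(s-\tau)\rho_{ee}(q'+\tau e)\,d\tau ,
\]
and define $\varphi_q$ in the same way. On the graph, $d_q=c_q\rho_q$ with a constant $c_q\in[\frac12,1]$. If $L$ is affine and $\varphi-L$ vanishes to first order at $q$ along $\p\Omega$, then
\begin{equation}\label{chart}
\varphi-L=\varphi_q-L_{x_n}\rho_q .
\end{equation}

\begin{lemma}\label{verify}
Let $k\ge2$ and $\beta\in(0,1]$. Suppose that for every $A>0$ there are $R,c,C>0$ with the following property. Each $q\in\p\Omega$ has coordinates as above, in which the graph over $\{|x'-q'|<R\}$ contains $\p\Omega\cap B_c(q)$. For each unit vector $e$, one of the following holds on the segment $x'=q'+se$, $0\le s<R$:
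\begin{itemize}
\item[(I)] $\varphi_{ee}=b\rho_{ee}$ with $\|b\|_{C^{0,\beta}}\le C$, and $\rho_q\ge cs^k$;
\item[(II)] $\varphi_q\ge A\rho_q+cs^k$.
\end{itemize}
Then $(\mathcal B_{\beta/k})$ and \eqref{ft} hold.
\end{lemma}

\begin{proof}
Let $T_q$ be the affine function that agrees with $\varphi$ to first order at $q$ and has zero normal derivative. An affine function $L$ touching $\varphi$ from below at $q$ has the form $T_q+ad_q$, and evaluation at a boundary point with $d_q\ge r_0$ gives $a\le C$. Hence $L_{x_n}\le A_0$ in any of the above coordinates, with $A_0$ depending only on $\Omega$ and $\|\varphi\|_{C^1}$. We use the hypothesis with $A=A_0+1$.

By \eqref{chart}, in both cases (I) and (II) there is a uniform constant $A_1$ such that
\begin{equation}\label{sep}
\varphi(x)-T_q(x)+A_1d_q(x)\ge c|x-q|^k
\end{equation}
for $x\in\p\Omega\cap B_c(q)$. In particular, $\varphi$ is strictly convex on every segment in $\p\Omega$. So $\varphi(x)>T_q(x)$ whenever $x\in\p\Omega\setminus\{q\}$ and $d_q(x)=0$. By compactness, \eqref{sep} holds for all $q,x\in\p\Omega$ after adjusting $A_1$ and $c$.

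Let $a_q$ be the largest $a$ with $T_q+ad_q\le\varphi$ on $\p\Omega$, and set $L_q=T_q+a_qd_q$. Then $|a_q|\le C$. The convex function $T_q-A_1d_q+c|x-q|^k$ lies below $\varphi$ on $\p\Omega$, hence below $U$. This gives
\begin{equation}\label{sep2}
c|x-q|^k\le U-L_q+Cd_q\quad\text{in }\bO ,
\end{equation}
and \eqref{ft} follows.

It remains to estimate $Q=(\varphi-L_q)/d_q$, and only small $t$ need be considered. By the maximality of $a_q$, there is $z\in\p\Omega$ with $d_q(z)>0$ and $Q(z)<t$. If $d_q(z)\ge t$, we are done. Otherwise $|z-q|\le Ct^{1/k}$ by \eqref{sep2}, so $z$ lies on the graph, with $z'=q'+se$. Case (II) is impossible for this $e$, since \eqref{chart} would give $Q(z)\ge1$.

Thus (I) holds, and there is $s_1\in(s,Ct^{1/k}]$ such that $d_q=t$ at the boundary point $z_1$ above $q'+s_1e$. The values of $\varphi_q/\rho_q$ at $z$ and $z_1$ are weighted means of $b$ over parts of a segment of length $s_1$. By \eqref{chart},
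\[
Q(z_1)\le Q(z)+Cs_1^\beta\le Ct^{\beta/k}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Clearly $(iii)$ implies $(ii)$. Assume $(ii)$, and fix $z\in\p\Omega$ with $m=m(z)$. Since $u$ has a supporting plane at $z$, there is $a\in\R$ with
\[
\varphi(x_1)-\varphi(0)-\varphi'(0)x_1-a\rho(x_1)\ge0\quad\text{near }0 .
\]
If $\rho^{(m)}(0)=0$, the leading term on the left is $\varphi^{(m)}(0)x_1^m/m!$. So $m$ is even and $\varphi^{(m)}(0)>0$, which proves $(i)$.

Now assume $(\mathcal P)$. In the coordinates at $z$, Taylor's formula with integral remainder gives
\[
\rho''=x_1^{m-2}F_1,\qquad\varphi''=x_1^{m-2}F_2,\qquad F_1,F_2\in C^{0,\beta}.
\]
For even $m$ we shall use the elementary bound $\int_0^s(s-\tau)(q_1\pm\tau)^{m-2}d\tau\ge c_ms^m$, valid for all $q_1\in\R$.

If $\rho^{(m)}(0)\ne0$, convexity forces $m$ to be even and $F_1(0)>0$. Then (I) holds near $z$ with $b=F_2/F_1$. Otherwise $m$ is even and $F_1(0)=0<F_2(0)$. Then for each $A$ we have $\varphi''-A\rho''\ge cx_1^{m-2}$ near $0$, and (II) holds near $z$. After passing to a finite cover of $\p\Omega$, Lemma \ref{verify} gives $(\mathcal B_{\beta/k})$ and \eqref{ft}.

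The set $S_t(q)$ lies in a rectangle with sides $t$ and $Ct^{1/k}$. For small $t$ it lies in the region where $f$ is bounded, so $\mu(S_t(q))|S_t(q)|\le Ct^{2(1+1/k)}$. Hence $(\mathcal M_{1/k})$ holds, and so does $(\mathcal M_{\beta/k})$. Theorem \ref{T3} with $\alpha=\beta/k$ gives $(iii)$ and the last assertion.
\end{proof}

\begin{remark}
By H\"older's inequality, the bound on $f$ can be relaxed to $f\in L^p$ with $p>(k+1)/2$. The exponent $\beta/k$ is then replaced by $\min\{\frac\beta k,\frac1k-\frac{k+1}{2kp}\}$.
\end{remark}

\begin{proof}[Proof of Corollary \ref{C1}]
The function $m$ is upper semicontinuous, so it is bounded if it is finite everywhere. By Theorem \ref{T1}, it remains to exclude $m(z)=\infty$ when $u\in C^{1,\alpha}(\bO)$. Let $\ell$ be the tangent plane of $u$ at such a point $z=0$. On $\p\Omega$ we have $u-\ell+d_z=O(|x_1|^N)$ for every $N$. So the closure of $S=\{u-\ell+d_z<t\}$ contains the triangle with vertices $0$, $(0,ct)$ and $(s,\rho(s))$, where $s=c_Nt^{1/N}$. Thus $\mu(S)|S|\ge c_Nt^{2+2/N}$ for small $t$. For large $N$ this contradicts Lemma \ref{nec}.
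\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
In case $(a)$ we have $\varphi_{ee}\ge c-C\rho_{ee}$ in graph coordinates. Given $A$, choose $\eta>0$ small, and then $R$ so that $\rho_{ee}$ varies by less than $\eta/2$ on the segment. If $\rho_{ee}(q')\le\eta$, then (II) holds with $k=2$. Otherwise $\rho_{ee}\ge\eta/2$ on the segment, and (I) holds. In case $(b)$, (I) holds by assumption. So Lemma \ref{verify} gives $(\mathcal B_{\beta/k})$ and \eqref{ft}.

In both cases $|S_t(q)|\le Ct^{n/2+1/k}$ for small $t$. In case $(a)$ this follows from \eqref{ft} and $d_q<t$. In case $(b)$, choose the coordinates so that $\rho$ is locally uniformly convex in $x_2,\dots,x_{n-1}$. Since $\rho_q\ge0$, the slices of $\{\rho_q<2t\}$ with $x_1$ fixed have diameter at most $Ct^{1/2}$. Also $|x_1-q_1|\le Ct^{1/k}$ on $S_t(q)$, and its vertical fibres have length at most $2t$. This gives the bound. Hence $(\mathcal M_{2/(nk)})$ holds, and Theorem \ref{T3} applies.
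\end{proof}

\begin{proof}[Verification of Example \ref{ex3}]
Write $x'=(x_1,x_2)$ and $F=x_2^2+|x'|^4+x_3^2-x_3$. Since $D_{x'}^2|x'|^4\ge4|x'|^2I$, the function $\varphi+AF$ is convex for large $A$. Also $F(x)\ge F(q)+DF(q)\cdot(x-q)+c|x-q|^4$ in $\bO$, so $\Omega$ has type at most $4$. As $D^2F$ has rank at least $2$ and is definite for $x'\neq0$, at most one principal curvature vanishes at each point. By Corollary \ref{C2}$(b)$, the solution $\zeta$ of $\det D^2\zeta=1$ with zero boundary values is Lipschitz.

Let $f\equiv\delta^3$ with $\delta\ge0$. Then $u\ge\varphi+AF+\delta\zeta$, with equality on $\p\Omega$, so $u$ is Lipschitz by the argument of Lemma \ref{lip}. On $\p\Omega$ we have $x_3\ge|x'|^4\ge4x_1^2x_2^2$, and therefore
\[
u\ge-\tfrac14x_3+\delta\zeta\ge-(\tfrac14+C\delta)x_3\quad\text{in }\Omega .
\]
Suppose that $u\in C^1(\bO)$. Then $u_{x_3}(0)\ge-\frac14-C\delta$.

Near $0$ the boundary is the graph of $\rho$, where $\rho-\rho^2=x_2^2+|x'|^4$. At the boundary point $q$ above $(0,r)$ we have $\rho_{11}=4r^2/(1-2q_3)$ and $\varphi_{11}=-2r^2$. The tangent plane of $u$ at $q$ touches $\varphi$ from below, so $\varphi_{11}-u_{x_3}(q)\rho_{11}\ge0$. Letting $r\to0$ gives $u_{x_3}(0)\le-\frac12$, a contradiction for small $\delta$.
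\end{proof}

\begin{thebibliography}{99}

\bibitem{BL} O. Bucicovschi and J. Lebl, \emph{On the continuity and regularity of convex extensions}, arXiv:1012.5796.

\bibitem{C90a} L. A. Caffarelli, \emph{A localization property of viscosity solutions to the Monge-Amp\`ere equation and their strict convexity}, Ann. of Math. 131 (1990), 129--134.

\bibitem{C90b} L. A. Caffarelli, \emph{Interior $W^{2,p}$ estimates for solutions of the Monge-Amp\`ere equation}, Ann. of Math. 131 (1990), 135--150.

\bibitem{C91} L. A. Caffarelli, \emph{Some regularity properties of solutions of Monge Amp\`ere equation}, Comm. Pure Appl. Math. 44 (1991), 965--969.

\bibitem{CNS} L. A. Caffarelli, L. Nirenberg and J. Spruck, \emph{The Dirichlet problem for the degenerate Monge-Amp\`ere equation}, Rev. Mat. Iberoamericana 2 (1986), 19--27.

\bibitem{CTW} L. A. Caffarelli, L. Tang and X.-J. Wang, \emph{Global $C^{1,\alpha}$ regularity for Monge-Amp\`ere equation and convex envelope}, Arch. Ration. Mech. Anal. 244 (2022), 127--155.

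\bibitem{CJ} R. Chen and H. Jian, \emph{The anisotropic convexity of domains and the boundary estimate for two Monge-Amp\`ere equations}, arXiv:2310.09034.

\bibitem{DF} G. De Philippis and A. Figalli, \emph{Optimal regularity of the convex envelope}, Trans. Amer. Math. Soc. 367 (2015), 4407--4422.

\bibitem{F} A. Figalli, \emph{The Monge-Amp\`ere equation and its applications}, European Mathematical Society, 2017.

\bibitem{HLZ} Q. Han, J. Liu and Y. Zhou, \emph{Global $C^{1,\alpha}$ regularity for Monge-Amp\`ere equations on planar convex domains}, arXiv:2501.17337.

\bibitem{Ha} D. Hartenstine, \emph{The Dirichlet problem for the Monge-Amp\`ere equation in convex (but not strictly convex) domains}, Electron. J. Differential Equations (2006), No. 138.

\bibitem{HS} G. Huang and W. Shen, \emph{Global regularity for the Dirichlet problem of Monge-Amp\`ere equation in convex polytopes}, arXiv:2504.12987.

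\bibitem{JW} H. Jian and X. Wang, \emph{Sharp boundary regularity for some degenerate-singular Monge-Amp\`ere equations on $k$-convex domain}, arXiv:2303.09890.

\bibitem{K} S. Ko\l odziej, \emph{The complex Monge-Amp\`ere equation}, Acta Math. 180 (1998), 69--117.

\bibitem{LS} N. Q. Le and O. Savin, \emph{Global $C^{2,\alpha}$ estimates for the Monge-Amp\`ere equation on polygonal domains in the plane}, arXiv:1910.03541.

\bibitem{N} X. Nie, \emph{(In)finiteness of slopes for Monge-Amp\`ere equations at flat boundary pieces}, arXiv:2610.12165.

\bibitem{SZ} O. Savin and Q. Zhang, \emph{Boundary H\"older gradient estimates for the Monge-Amp\`ere equation}, J. Geom. Anal. 30 (2020), 2010--2035.

\bibitem{St} G. Stampacchia, \emph{Le probl\`eme de Dirichlet pour les \'equations elliptiques du second ordre \`a coefficients discontinus}, Ann. Inst. Fourier 15 (1965), 189--258.

\bibitem{W} X.-J. Wang, \emph{Some counterexamples to the regularity of Monge-Amp\`ere equations}, Proc. Amer. Math. Soc. 123 (1995), 841--845.

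\end{thebibliography}

\end{document}
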